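\documentclass[aos,preprint]{imsart}
\usepackage{amsthm,amsmath,amsfonts,natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\eps{\varepsilon}
\def\TV{d_{\mathrm{TV}}}
\def\cK{\mathcal{K}}
\def\ex{\mathrm{ex}}
\def\Re{\mathop{\mathrm{Re}}}

\begin{document}

\begin{frontmatter}
\title{What can be simulated from one Gaussian observation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\runtitle{Simulation from one Gaussian observation}

\begin{abstract}
One draw from $N(\theta,\sigma^2)$ can often be turned into a draw from another law $Q_\theta$, up to total variation error $\eps$, without knowing $\theta$. Such transformations underlie computational lower bounds in high-dimensional statistics, and sufficient conditions for them were recently given by Lou, Bresler and Pananjady. We determine when they exist and what they cost. For an arbitrary continuous one-parameter target, two explicit moduli give the exact polynomial rate of the error, and a necessary and sufficient condition for a cost polylogarithmic in $1/\eps$. For the map from $N(\theta,1)$ to $N(f(\theta),s^2)$ on a bounded interval, $s$ can be polylogarithmic if and only if $f$ is a polynomial. For degree $k\ge2$ the optimal variance has order $(\log\frac1\eps)^{k-1}/(\log\log\frac1\eps)^{k-2}$. For general $f$ the optimal power of $1/\eps$ is determined by the order of $f$ as an entire function. We also characterize the location families that have polylogarithmic cost, and find the optimal cost for Student, logistic and smooth generalized normal noise. The lower bounds extend to high-dimensional reductions that do not act entry by entry.
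\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Suppose that we observe a single Gaussian variable
\begin{equation}
\label{eq:model}
X\sim P_\theta=N(\theta,\sigma^2),\qquad \theta\in\Theta,
\end{equation}
where $\sigma$ is known and $\Theta\subseteq\R$ is a closed interval of positive length. We are also given a target family $(Q_\theta)_{\theta\in\Theta}$ of laws on a standard Borel space, continuous in total variation. The task is to produce from $X$ and independent randomness an output $Y$ whose law is close to $Q_\theta$, whatever $\theta$ is. The smallest possible error is the deficiency of \cite{lecam},
\begin{equation}
\label{eq:deficiency}
\delta(\sigma)=\delta(\sigma;\Theta)=\inf_K\ \sup_{\theta\in\Theta}\ \TV(KP_\theta,Q_\theta),
\end{equation}
where $K$ ranges over Markov kernels.

\cite{lbp25} single out two instances of this problem.
\begin{itemize}
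\item[(P1)] For which noise densities $q$ can we simulate the location family $q(\cdot-\theta)$?
\item[(P2)] For which functions $f$, and how small an $s$, can we turn $N(\theta,1)$ into $N(f(\theta),s^2)$?
\end{itemize}
Both arise when computational hardness is transferred from a Gaussian model to another model. A kernel is then applied to many entries at once, so its error $\eps$ must be polynomially small in the dimension. The transfer preserves the signal strength up to logarithms only if the cost in signal-to-noise ratio is polylogarithmic in $1/\eps$.

Earlier work on \eqref{eq:deficiency} falls into three groups.
\begin{description}
\item[Comparison of experiments.] The classical theory gives variational formulas for the deficiency and settles special pairs, such as linear Gaussian models \citep{hansen,torgersen}. The formulas are rarely explicit enough to yield rates.
\item[Rejection kernels.] Reductions from planted clique use kernels designed for a parameter with finitely many values \citep{mawu,bbh}. They do not cover an interval of parameters.
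\item[Signed kernels.] \cite{lbp24} solve the equation $KP_\theta=Q_\theta$ with a signed $K$ and keep its positive part, for Laplace, Erlang and uniform sources. \cite{lbp25} treat the Gaussian source. They obtain polylogarithmic cost for classes of targets that include Student and generalized normal noise in (P1) and polynomials in (P2), and apply this to tensor PCA and sparse phase retrieval.
\end{description}
For the Gaussian source these results are sufficient conditions. To our knowledge, it was not known which targets have polylogarithmic cost, what the optimal cost is for the targets just listed, or what can be achieved for the others. For a source that consists of coin flips, questions of this kind were answered by \cite{keane} and \cite{nacu}.

We answer them for the Gaussian source. For a general target there are exactly two obstructions: $Q_\theta$ may be insufficiently smooth in $\theta$, or an event may be much more likely under one parameter than under a nearby one. Moduli measuring these two defects bound $\delta$ from both sides (Theorem \ref{thm:general}). In (P1) it follows that the cost is polylogarithmic if and only if the $L^1$ norms of the derivatives of $q$, and the moments of its score, grow at most like $k^{O(k)}$ (Theorem \ref{thm:location}).

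In (P2) the answer depends on the behavior of $f$ in the complex plane. Put
\begin{equation}
\label{eq:mR}
m=\log(1/\eps),\qquad R_\eps=\sqrt{m/\log m}.
\end{equation}
On a bounded interval, the least $s$ is essentially the size of a holomorphic approximation of $f$ on a disc with radius of order $R_\eps$ (Theorem \ref{thm:link}). Consequently only polynomials allow a polylogarithmic $s$, and degree $k\ge 2$ requires exactly $s^2\asymp m^{k-1}/(\log m)^{k-2}$. For functions such as $|\theta|$ and $\tanh\theta$, the exponent in the trivial bound $s=O(1/\eps)$ cannot be improved.

\subsection{Organization}

Section \ref{sec:method} develops two tools for building kernels. Section \ref{sec:tradeoff} proves the upper and lower bounds for general targets and for (P2). Section \ref{sec:applications} treats (P1) and high-dimensional reductions. Section \ref{sec:discussion} lists what remains open, and Section \ref{sec:proofs} contains the deferred proofs.

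Throughout, $\|\cdot\|$ is the total variation norm, so that $\TV(P,Q)=\frac12\|P-Q\|$. The variables $Z,Z'$ are independent standard normals with density $\phi$, and $D_R=\{z\in\mathbb{C}:|z|<R\}$. We write $\mathcal{H}_R$ for the bounded holomorphic functions on $D_R$ that are real on the real axis. The constants $c,C>0$ may change from line to line.

\section{Method of simulation}
\label{sec:method}

Our kernels have two steps. The first selects a short interval that is likely to contain $\theta$. The second estimates the target density on that interval with very little bias, and samples from the estimate.

\subsection{Randomized localization}

Selecting the interval with $X$ itself would bias the second step. We therefore select with a noisier copy of $X$ and estimate with an independent copy. This pairing of randomized selection with unbiased estimation is used by \cite{harris}; the splitting also appears in \cite{nemirovski} and \cite{tiantaylor}. Localization by a preliminary estimate is standard in Le Cam theory \citep{nussbaum}.

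\begin{lemma}
\label{lem:local}
For every $T>0$,
$$
\delta(\sigma;\Theta)\le\sup_I\ \delta(\sqrt2\sigma;I)+2e^{-T^2/4},
$$
where $I$ ranges over closed subintervals of $\Theta$ of length at most $3T\sigma$.
\end{lemma}

\begin{proof}
The variables $X^*=X+\sigma Z$ and $X^-=X-\sigma Z$ are independent, and both have law $N(\theta,2\sigma^2)$. Let $j=\lfloor X^*/(T\sigma)\rfloor$ and $I_j=\Theta\cap[(j-1)T\sigma,(j+2)T\sigma]$. Apply a nearly optimal kernel for $I_j$ to $X^-$, with arbitrary output if $I_j$ is empty. Conditioning on $j$ does not change the law of $X^-$, and $\P(\theta\notin I_j)\le\P(|X^*-\theta|>T\sigma)\le2e^{-T^2/4}$.
\end{proof}

\subsection{Positive, nearly unbiased estimation}

For a polynomial $p$, the statistic $x\mapsto\E\,p(x+i\sigma Z)$ is unbiased for $p(\theta)$ under \eqref{eq:model}; see \cite{stefanski}. To sample from an estimated density we need more: it must be nonnegative and integrate to one. The following lemma, proved in Section \ref{sec:proofs}, provides a nonnegative estimator that depends linearly on the estimand. Linearity will take care of the normalization. Fix $\gamma_0=10^{-5}$.

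\begin{lemma}
\label{lem:positive}
There are universal constants $\rho_0,C$ such that for each $\rho\ge\rho_0$ there is a linear map $F\mapsto h_F$, from $\mathcal{H}_\rho$ to measurable real functions on $\R$, with the following properties.
\begin{itemize}
\item[(a)] $h_F$ depends on finitely many Taylor coefficients of $F$ at $0$. Moreover $h_1=1$ and $\sup|h_F|\le e^{\rho^2}\sup|F|$.
\item[(b)] If $F=e^\ell$ with $\ell\in\mathcal{H}_\rho$ and $|\ell|\le\gamma_0\rho^2$, then $h_F\ge0$, and for $|\theta|\le\rho/300$,
$$
|\E h_F(\theta+Z)-F(\theta)|\le C\,(300|\theta|/\rho)^{\rho^2/6400}.
$$
\end{itemize}
\end{lemma}

\begin{theorem}[Analytic likelihoods]
\label{thm:kernel}
Let $\rho\ge\rho_0$ and $0<b\le\rho/300$. Suppose $Q_\theta$, $|\theta|\le b$, has density $q_\theta$ with respect to a measure $\nu$. Suppose that for $y$ in a measurable set $A$ we have $q_\theta(y)=q_0(y)e^{\ell_y(\theta)}$, where $\ell_y\in\mathcal{H}_\rho$ is measurable in $y$ and $|\ell_y|\le\gamma_0\rho^2$. Then
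$$
\delta(1;[-b,b])\le\tau e^{\rho^2}+C\,(300b/\rho)^{\rho^2/6400},
\qquad
\tau=\sup_{z\in D_\rho}\Big|1-\int_Aq_0(y)e^{\ell_y(z)}\nu(dy)\Big|.
$$
\end{theorem}

\begin{proof}
Let $F_y=e^{\ell_y}$ and $F_A=\int_AF_y\,q_0(y)\nu(dy)$. By Lemma \ref{lem:positive}(b),
$$
\widetilde K_x(dy)=1_A(y)\,h_{F_y}(x)\,q_0(y)\,\nu(dy)
$$
is a nonnegative measure. By (a), its mass is $h_{F_A}(x)=1-h_{1-F_A}(x)$, which is within $\tau e^{\rho^2}$ of one. Let $K_x$ be its normalization, chosen arbitrarily if the mass is zero. Then $\|K_x-\widetilde K_x\|\le\tau e^{\rho^2}$. Also,
$$
\|\widetilde KP_\theta-Q_\theta\|\le Q_\theta(A^c)+\int_A|\E h_{F_y}(\theta+Z)-F_y(\theta)|\,q_0(y)\nu(dy).
$$
The first term is at most $\tau$, and (b) bounds the second.
\end{proof}

\section{Regularity and the noise-accuracy trade-off}
\label{sec:tradeoff}

The output of any kernel inherits the regularity in $\theta$ of the Gaussian family. This section shows that, quantitatively, there is no other obstruction.

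\subsection{General targets}

With all parameters restricted to $\Theta$, and $E$ ranging over events, define
$$
\omega_r(h)=\sup_{\theta,\ 0\le t\le h}\Big\|\sum_{j=0}^r(-1)^j\binom rjQ_{\theta+jt}\Big\|,
\qquad
\eta(h)=\sup_{|\theta-\theta'|\le h,\ E}\big[Q_{\theta'}(E)-2Q_\theta(E)\big].
$$

\begin{theorem}
\label{thm:general}
There are universal constants $c,C$ such that the following hold for every target and every integer $r\ge2$.
\begin{itemize}
\item[(a)] If $T\ge1$, $h$ is at most half the length of $\Theta$, and $\sigma\le ch/(r^3T)$, then
$$
\delta(\sigma)\le6r\,\omega_r(h)+\eta(h)+Ce^{-T^2/4}.
$$
\item[(b)] If $h\le\sigma/2$, then
$$
\omega_r(h)\le2^{r+1}\delta(\sigma)+(h\sqrt r/\sigma)^r,
\qquad
\eta(h)\le3\delta(\sigma)+e^{-\sigma^2/(8h^2)}.
$$
\end{itemize}
\end{theorem}

The construction uses polynomial interpolation, with unbiased estimates of the weights. The facts we need are collected in the next lemma, whose proof is in Section \ref{sec:proofs}.

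\begin{lemma}
\label{lem:weights}
Under the conditions of Theorem \ref{thm:general}(a), with $c$ small enough, let $I\subseteq\Theta$ be a closed interval of length at most $3T\sigma$. There are points $t_0,\dots,t_{r-1}\in\Theta$ with $|t_j-t_0|\le h$, and real polynomials $w_0,\dots,w_{r-1}$ with sum one, such that for $\theta\in I$ and $U=\theta+\sqrt2\sigma Z'$,
$$
\Big\|Q_\theta-\sum_j\E[w_j(U)]\,Q_{t_j}\Big\|\le12r\,\omega_r(h).
$$
Moreover, $v=\sum_{j\ge1}|w_j(U)|$ satisfies $\E v^2\le C$, and $v\le1/3$ whenever $|Z'|\le T$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:general}]
(a) By Lemma \ref{lem:local} it suffices to construct a kernel for the observation $U$ on one interval $I$. The signed measure $S=\sum_jw_j(U)Q_{t_j}$ has total mass one. As in \cite{lbp24}, we sample from its normalized positive part, which is within $2\|S^-\|$ of $S$ in norm. The error is therefore at most $6r\,\omega_r(h)+\E\|S^-\|$.

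Since $1+2\|S^-\|=\|S\|\le1+2v$, we always have $\|S^-\|\le v$. If $v\le1/3$, then for every event $E$,
$$
S(E)\ge(1-v)Q_{t_0}(E)-v\big(2Q_{t_0}(E)+\eta(h)\big)\ge-\eta(h).
$$
Hence $\E\|S^-\|\le\eta(h)+(\E v^2)^{1/2}\P(|Z'|>T)^{1/2}\le\eta(h)+Ce^{-T^2/4}$.

(b) Applying a kernel does not increase either modulus. Moving each member of a family by $\delta$ in $\TV$ changes $\omega_r$ by at most $2^{r+1}\delta$ and $\eta$ by at most $3\delta$. It remains to bound the moduli of the Gaussian family. The first is at most $(h/\sigma)^r\|\phi^{(r)}\|_1\le(h/\sigma)^r\sqrt{r!}$. For the second, let $u=|\theta-\theta'|/\sigma\le1/2$. Then $P_{\theta'}(E)-2P_\theta(E)$ is at most the $P_{\theta'}$-probability that the likelihood ratio exceeds $2$, which is $\P(uZ+u^2/2>\log2)\le e^{-1/(8u^2)}$.
\end{proof}

For a function $u\ge0$, write $\ex(u)=\liminf_{t\downarrow0}\log u(t)/\log t$ for its decay exponent. We say that a target has \emph{polylogarithmic cost} if there is an $A>0$ with $\delta(m^{-A})\le e^{-m}$ for all large $m$.

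\begin{corollary}
\label{cor:general}
For every target,
$$
\ex(\delta)=\min\Big\{\sup_{r\ge2}\ex(\omega_r),\ \ex(\eta)\Big\}.
$$
The cost is polylogarithmic if and only if, for some $A>0$,
\begin{equation}
\label{eq:criterion}
\omega_r(r^{-A})+\eta(r^{-A})\le e^{-r}\qquad\text{for all large }r.
\end{equation}
\end{corollary}

\begin{proof}
Part (a) with $T=\log(1/\sigma)$ and $h=r^3T\sigma/c$ gives $\ex(\delta)\ge\min\{\ex(\omega_r),\ex(\eta)\}$. Part (b) with $\sigma=h^{1-a}$ gives $\ex(\eta)\ge(1-a)\ex(\delta)$ and $\ex(\omega_r)\ge\min\{(1-a)\ex(\delta),ar\}$. Let $r\to\infty$ and then $a\downarrow0$.

If \eqref{eq:criterion} holds, apply (a) with $r=\lceil2m\rceil$, $T=2\sqrt r$ and $h=r^{-A}$. If the cost is polylogarithmic, apply (b) with $\sigma=(3r)^{-A}$ and $h=\sigma/(8\sqrt r)$. This gives \eqref{eq:criterion} with a larger $A$.
\end{proof}

\begin{remark}
Either modulus can be the binding one. For Laplace noise, $\eta(h)=0$ when $h\le\log2$ and $\omega_r(h)\asymp h^2$, so $\ex(\delta)=2$. The noise density $y^2\phi(y)$ is entire and has $\omega_r(h)=O(h^r)$. Its zero at the origin gives $\eta(h)\asymp h^3$, so $\ex(\delta)=3$.
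\end{remark}

\subsection{Nonlinear means}
\label{sec:link}

We turn to (P2). For the rest of Section \ref{sec:tradeoff}, let $\sigma=1$ and $\Theta=[-B,B]$ with $B\ge1$ fixed, and let $f:\Theta\to\R$ be continuous. Let $s_f(\eps)$ be the infimum of those $s>0$ for which the target $N(f(\theta),s^2)$ has deficiency at most $\eps$. For $R>B$ define
$$
M_p(R)=\sup_{D_R}|p-p(0)|,
\qquad
\cK_f(R,\eps)=\inf_{p\in\mathcal{H}_R}\Big\{\frac{\sup_\Theta|f-p|}{\eps}+\frac{M_p(R)}{R^2}\Big\}.
$$
Recall $m$ and $R_\eps$ from \eqref{eq:mR}.

\begin{theorem}
\label{thm:link}
There are constants $c,C,C_0,\eps_0>0$, depending only on $B$, such that for all $f$ and all $\eps\le\eps_0$,
$$
c\,\cK_f(R_\eps/16,\eps)\le s_f(\eps)\le C\sqrt m\ \cK_f(C_0R_\eps,\eps).
$$
\end{theorem}

The lower bound rests on the fact that a kernel which is accurate on $\Theta$ remains accurate at complex parameters far from $\Theta$. We use the following form of the three circles theorem, proved in Section \ref{sec:proofs}.

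\begin{lemma}
\label{lem:circles}
Let $F$ be holomorphic on $D_R$, $R>1$. Suppose $|F|\le M$ on $D_R$ and $|F|\le a\le M$ on $[-1,1]$. If $2|z|+1\le R$, then
$$
|F(z)|\le M\,(a/M)^{1-\log(2|z|+1)/\log R}.
$$
The exponent is at least $\log2/\log R$ when $R\ge4$ and $|z|\le R/8$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:link}]
\emph{Upper bound.} Let $\rho=C_0R_\eps$, so that $\rho^2\le m$ for small $\eps$. Take $p\in\mathcal{H}_\rho$ and
$$
s>C\big(\eps^{-1}\sup\nolimits_\Theta|f-p|+\sqrt m\,M_p(\rho)/\rho^2\big),
$$
with $C$ large. Replacing $f$ by $p$ moves the target by at most $\eps/2$. After an affine change of the output, it remains to simulate $N(g(\theta),1)$, where $g=(p-p(0))/s$. On $D_\rho$ we have $|g|\le\rho^2/(C\sqrt m)\le\sqrt m/C$.

Apply Theorem \ref{thm:kernel} with $A=\{|y|\le3\sqrt m\}$ and $\ell_y=yg-g^2/2$. Then $|\ell_y|\le4\rho^2/C\le\gamma_0\rho^2$. Since $\int_\R\phi(y-g(z))\,dy=1$ for complex $z$ as well,
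$$
\tau\le2\exp\big(m/(2C^2)-(3-1/C)^2m/2\big)\le2e^{-3m}.
$$
Thus $\tau e^{\rho^2}\le2\eps^2$. The other error term is $\exp\{-(C_0^2/12800+o(1))m\}$, which is at most $\eps^2$ for large $C_0$ and small $\eps$.

\emph{Lower bound.} Suppose the deficiency at $s$ is at most $\eps$, and put $g=(f-f(0))/s$. Some kernel has an output $Y$ within $2\eps$ of $N(g(\theta),1)$ for all $\theta\in\Theta$. Data processing gives
$$
\TV(N(g(\theta),1),N(0,1))\le\TV(N(\theta,1),N(0,1))+4\eps,
$$
so for small $\eps$,
\begin{equation}
\label{eq:gbound}
|g|\le B+1\quad\text{on }\Theta.
\end{equation}
Let $\lambda=1/(B+1)$ and
$$
G(z)=e^{\lambda^2/2}\int\E[e^{i\lambda Y}\mid X=x]\,\phi(x-z)\,dx.
$$
This function is entire, $|G(z)|\le e^{(1+|z|^2)/2}$, and $|G-e^{i\lambda g}|\le C\eps$ on $\Theta$.

Write $R=R_\eps$. The entire function $F(z)=G(z)\overline{G(\bar z)}-1$ is bounded by $C\eps$ on $\Theta$ and by $2e^{1+R^2}$ on $D_R$. Since $\log R\le\frac12\log m$, Lemma \ref{lem:circles} shows that on $D_{R/8}$,
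$$
\log|F|\le(1-2\log2+o(1))R^2<0.
$$
So $G$ has no zero in $D_{R/8}$, and it has a holomorphic logarithm $L$ there with $L(0)=O(\eps)$. Since $\Re L\le(1+R^2)/2$, the Borel--Carath\'eodory inequality gives $|L|\le CR^2$ on $D_{R/16}$. On $\Theta$, the continuous function $L-i\lambda g$ stays within $C\eps$ of $2\pi i\mathbb{Z}$ and is $O(\eps)$ at $0$. It is therefore $O(\eps)$ throughout $\Theta$. Now
$$
p(z)=f(0)+\frac{s}{2i\lambda}\big(L(z)-\overline{L(\bar z)}\big)
$$
belongs to $\mathcal{H}_{R/16}$, with $\sup_\Theta|f-p|\le C\eps s$ and $M_p(R/16)\le CsR^2$. Hence $\cK_f(R/16,\eps)\le Cs$.
\end{proof}

Recall that an entire function $f$ has order $\limsup_{R\to\infty}\log\log M_f(R)/\log R$, and that constants have order zero.

\begin{corollary}
\label{cor:link}
Let $\alpha$ be the order of the entire extension of $f$, with $\alpha=\infty$ if there is no such extension.
\begin{itemize}
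\item[(a)] $s_f(\eps)$ is bounded by a power of $\log(1/\eps)$ as $\eps\to0$ if and only if $f$ is a polynomial.
\item[(b)] $\displaystyle\limsup_{\eps\to0}\frac{\log(1+s_f(\eps))}{\log(1/\eps)}=\max\Big\{1-\frac2\alpha,\,0\Big\}$.
\item[(c)] If $\alpha<2$, then for small $\eps$,
$$
c\,(M_f(R_\eps/128)-2)/m\le s_f(\eps)\le M_f(C_0R_\eps).
$$
In particular, $\log s_f(\eps)\asymp R_\eps$ for $f(\theta)=e^\theta$ and for $f(\theta)=\sin\theta$.
\end{itemize}
\end{corollary}

\begin{proof}
We may assume that $f$ is not constant. Write $s=s_f(\eps)$ and $R=R_\eps/16$. The lower bound of Theorem \ref{thm:link} supplies $p\in\mathcal{H}_R$ with
\begin{equation}
\label{eq:p}
\sup\nolimits_\Theta|f-p|\le C\eps s,\qquad M_p(R)\le Cms.
\end{equation}
Let $E_N(f)$ be the error of best uniform approximation of $f$ on $\Theta$ by polynomials of degree at most $N$. Truncating the Taylor series of $p$ gives
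\begin{equation}
\label{eq:EN}
E_N(f)\le Cs\big(\eps+m(B/R)^N\big).
\end{equation}

(a) If $s\le m^A$, the right side of \eqref{eq:EN} tends to zero for any fixed $N>2A+2$. So $f$ is a polynomial. For the converse take $p=f$ in the upper bound of Theorem \ref{thm:link}.

(b) Suppose $s\le\eps^{-a}$ for all small $\eps$, where $0<a<1$. Given $N$, choose $m=\frac12N\log N$. Then $(B/R)^N=\eps^{1+o(1)}$, and \eqref{eq:EN} gives $E_N(f)\le N^{-(1-a-o(1))N/2}$. By the theorem of Bernstein and \cite{varga}, if $\limsup_NN\log N/\log(1/E_N(f))$ is finite, then $f$ extends to an entire function of that order. Hence $\alpha\le2/(1-a)$, which proves the lower bound.

For the upper bound, ignoring $X$ gives $s\le\sup_\Theta|f|/\eps$. This covers $\alpha=\infty$. Otherwise fix $\alpha'>\max\{\alpha,2\}$. The Taylor coefficients of $f$ satisfy $|a_j|\le Cj^{-j/\alpha'}$. Let $f_N$ be the Taylor polynomial of degree $N=\lceil2m/\log m\rceil$, so that $N\log N=(2+o(1))m$. Then $\sup_\Theta|f-f_N|\le\eps^{2/\alpha'-o(1)}$. Since $R_\eps\le\sqrt N$ and $(N/j)^j\le e^N$,
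$$
M_{f_N}(C_0R_\eps)\le C^N\sum_{j=1}^NN^{j/2}j^{-j/\alpha'}\le C^NN^{(1/2-1/\alpha')N}=\eps^{-(1-2/\alpha')-o(1)}.
$$
Apply Theorem \ref{thm:link} and let $\alpha'$ decrease.

(c) Taking $f$ itself in the definition of $\cK_f$ gives the upper bound, so $s\le e^{o(R^2)}$. The function $p$ in \eqref{eq:p} then satisfies $|p-f|\le e^{o(R^2)}$ on $D_R$ and $|p-f|\le\eps e^{o(R^2)}$ on $\Theta$. By Lemma \ref{lem:circles}, $|p-f|\le1$ on $D_{R/8}$. Hence $M_f(R/8)\le Cms+2$.
\end{proof}

\begin{remark}
Part (a) concerns the normalization in (P2), where only the output variance grows. The answer changes if the noise in the argument of $f$ may be reduced instead. If $f$ is analytic near $\Theta$, the target $N(f(\theta),1)$ has $\omega_r(h)\le(Crh)^r$ and $\eta(h)\le e^{-c/h^2}$ for small $h$. It therefore satisfies \eqref{eq:criterion}. Polylogarithmic guarantees for analytic links are given by \cite{lbp25} in terms of a proxy for the signal-to-noise ratio.
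\end{remark}

\subsection{The optimal variance for polynomials}

For polynomials, the factor $\sqrt m$ in Theorem \ref{thm:link} is necessary. The proof is a quantitative version of the theorem of \cite{marcinkiewicz}, which says that the exponential of a polynomial of degree above two is not a moment generating function.

\begin{theorem}
\label{thm:poly}
If $f$ is a polynomial of degree $k\ge2$, then as $\eps\to0$,
$$
s_f(\eps)^2\asymp\frac{(\log(1/\eps))^{k-1}}{(\log\log(1/\eps))^{k-2}},
$$
with constants depending on $f$ and $B$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:link} with $p=f$ gives $s_f(\eps)\le C\sqrt m\,R_\eps^{k-2}$, which is the upper bound.

Let $a$ be the leading coefficient of $f$. Put $N=\lfloor m/(10\log m)\rfloor$ and $t=(2^{-k-4}N)^{1/2}$. We show that for small $\eps$, deficiency at most $\eps$ is impossible when $s\le|a|\sqrt m\,t^{k-2}/8$. Suppose otherwise, and take $g$ and $Y$ as in the proof of \eqref{eq:gbound}. Set
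$$
\lambda=-st^{2-k}/a,\qquad\Psi(z)=\exp\big(z^2/2+\lambda g(z)\big).
$$
Then $|\lambda|\le\sqrt m/8$. The polynomial $\lambda g$ is bounded on $D_9$ uniformly in $\eps$, and
\begin{equation}
\label{eq:leading}
\lambda g(z)=-t^{2-k}z^k+O(t),\qquad|z|\le2t.
\end{equation}

We first find a nonnegative measure whose moment generating function is close to $\Psi$. The test function $\psi(y)=e^{\lambda y-\lambda^2/2}1\{|y|\le2\sqrt m\}$ takes values in $[0,e^{m/4}]$. By \eqref{eq:gbound}, for $\theta\in\Theta$,
$$
\E\psi(g(\theta)+Z)=e^{\lambda g(\theta)}\,\P\big(|g(\theta)+\lambda+Z|\le2\sqrt m\big)=e^{\lambda g(\theta)}(1+O(\eps)).
$$
Let $\mu(dx)=\E[\psi(Y)\mid X=x]\,\phi(x)\,dx$ and $\widehat\mu(z)=\int e^{zx}\mu(dx)$. For real $\theta$ we have $\widehat\mu(\theta)=e^{\theta^2/2}\E_\theta\psi(Y)$. So $|\widehat\mu-\Psi|$ is at most $Ce^{-3m/4}$ on $[-1,1]$ and at most $Ce^{m/4}$ on $D_9$. Lemma \ref{lem:circles} bounds it by $Ce^{-m/4}$ on the closed unit disc. The Taylor coefficients $\mu_n$ of $\widehat\mu$ and $c_n$ of $\Psi$ therefore satisfy $|\mu_n-c_n|\le Ce^{-m/4}$.

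Next we use the positivity of $\mu$. For complex $z$ let $u_z(x)=\sum_{j\le N}(zx)^j/j!$. If $|z|=|w|=t/2$, then
$$
\int u_zu_w\,d\mu=\sum_{j,l\le N}\binom{j+l}{j}z^jw^l\mu_{j+l}=\Psi(z+w)+o(1).
$$
To see the second equality, first replace $\mu_n$ by $c_n$. This costs at most $C(2N+1)t^{2N}e^{-m/4}=o(1)$, because $t^{2N}\le N^N\le e^{m/10}$. The terms then missing from the series of $\Psi(z+w)$ all have $j+l>N$. By Cauchy's estimate and \eqref{eq:leading}, they contribute at most
$$
\sum_{n>N}|c_n|t^n\le2^{-N}\max_{|\zeta|=2t}|\Psi(\zeta)|\le2^{-N}e^{2^{k+1}t^2}=2^{-N}e^{N/8}=o(1).
$$
Since $|\int u_z^2\,d\mu|\le\int u_zu_{\bar z}\,d\mu$, we obtain
\begin{equation}
\label{eq:ridge}
|\Psi(\zeta)|\le\Psi(\Re\zeta)+o(1),\qquad|\zeta|=t.
\end{equation}

Take $\zeta=te^{i\pi/k}$. By \eqref{eq:leading}, $\log|\Psi(\zeta)|\ge t^2/2-O(t)$, and
$$
\log\frac{|\Psi(\zeta)|}{\Psi(\Re\zeta)}=t^2\Big(1+\cos^k\frac\pi k-\frac12\sin^2\frac\pi k\Big)+O(t)\ge\frac{t^2}2-O(t).
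$$
This contradicts \eqref{eq:ridge} as $t\to\infty$.
\end{proof}

For the phase retrieval link $f(\theta)=\theta^2$, the optimal variance is thus of order $\log(1/\eps)$.

\section{Further properties and applications}
\label{sec:applications}

In Sections \ref{sec:which} and \ref{sec:rates} we treat (P1), with $\Theta=\R$ and $Q_\theta$ having density $q(\cdot-\theta)$.

\subsection{Location families with polylogarithmic cost}
\label{sec:which}

\begin{theorem}
\label{thm:location}
A location family has polylogarithmic cost if and only if $q$ has a smooth version and there is an $A$ such that, for all $k\ge1$,
$$
\int|q^{(k)}|\le(Ak)^{Ak}\qquad\text{and}\qquad\int_{q>0}|q'/q|^k\,q\le(Ak)^{Ak}.
$$
\end{theorem}

\begin{proof}
Assume the two bounds. The first gives $\omega_r(h)\le h^r(Ar)^{Ar}$. Let $L=(\log2)/h$. Differentiating $e^{-Lt}q(y\pm t)$ in $t$ shows that for $0\le t\le h$,
$$
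q(y\pm t)\le2q(y)+2\int_0^h(|q'|-Lq)_+(y\pm u)\,du.
$$
Since $q'=0$ wherever $q=0$, we get
$$
\eta(h)\le2h\int(|q'|-Lq)_+\le2hL^{1-r}(Ar)^{Ar}.
$$
So \eqref{eq:criterion} holds with exponent $A+1$.

Conversely, suppose $\delta(\sigma)\le C\exp(-\sigma^{-a})$ for all $\sigma\le1$, where $0<a\le1$. Fix a measurable $\psi$ with $|\psi|\le1$, and let $u(\theta)=\int\psi\,dQ_\theta$. A nearly optimal kernel at $\sigma=2^{-n}$, $n\ge0$, gives a function $g_n(\theta)=\E\,\psi_n(\theta+2^{-n}Z)$, where $\psi_n(x)=\E[\psi(Y)\mid X=x]$, with
$$
\|u-g_n\|_\infty\le Ce^{-2^{an}},\qquad\|g_n^{(k)}\|_\infty\le(2^n\sqrt k)^k.
$$
The Landau--Kolmogorov inequality on $\R$ states that $\|w^{(k)}\|_\infty\le2\|w\|_\infty^{1/2}\|w^{(2k)}\|_\infty^{1/2}$ \citep{devore}. Apply it to $w=g_{n+1}-g_n$ and sum over $n$. With constants independent of $\psi$, this gives
$$
\|u^{(k)}\|_\infty\le(Ak)^{Ak},\qquad\|u'-g_n'\|_\infty\le Ce^{-2^{an}/4}.
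$$
For smooth compactly supported $\psi$ we have $u^{(k)}(0)=\int\psi^{(k)}q$. So the $k$th distributional derivative of $q$ is a measure of norm at most $(Ak)^{Ak}$. As this holds for all $k$, $q$ is smooth and the first bound follows.

Now let $\psi$ be the indicator of $\{q'>2\cdot4^nq\}$ or of $\{q'<-2\cdot4^nq\}$. Then $|u'(0)|\ge2\cdot4^nu(0)$. Since $0\le\psi_n\le1$, splitting the expectation at $|Z|=2^n$ gives
$$
|g_n'(0)|=2^n\big|\E[Z\psi_n(2^{-n}Z)]\big|\le4^ng_n(0)+2^ne^{-4^n/2}.
$$
Comparing the two estimates yields $u(0)\le Ce^{-2^{an}/4}$. Thus $Q_0(|q'/q|>2\cdot4^n)\le Ce^{-2^{an}/4}$ for all $n$, and the second bound follows by integration.
\end{proof}

\subsection{Optimal cost for standard noise laws}
\label{sec:rates}

Let $\sigma_q(\eps)=\sup\{\sigma:\delta(\sigma)\le\eps\}$.

\begin{theorem}
\label{thm:rates}
As $\eps\to0$, with constants depending on $q$:
\begin{itemize}
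\item[(a)] $\sigma_q(\eps)^{-2}\asymp\log(1/\eps)$ for the logistic density and for every Student density.
\item[(b)] $\sigma_q(\eps)^{-2}\asymp(\log(1/\eps))^{1-2/\beta}$ for $q(y)\propto e^{-y^\beta}$, where $\beta\ge4$ is an even integer.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Constructions.} Apply Lemma \ref{lem:local} with $T=3\sqrt m$. After translating and rescaling, it suffices to simulate $q(\cdot-\sqrt2\sigma\theta)$ from $N(\theta,1)$ for $|\theta|\le4\sqrt m$. Use Theorem \ref{thm:kernel} with $\rho=C_1\sqrt m$, where $C_1$ is so large that the second error term is at most $\eps^2$. We must control $q(y-w)$ for complex $|w|\le\sqrt2\sigma\rho$.

In case (a), $\log q$ extends holomorphically to a horizontal strip, where its derivative is bounded. Take $\sigma=c/\sqrt m$ with $c$ small, so that $y-w$ stays in the strip. Then $\ell_y=O(1)$ uniformly on $A=\R$, and $\tau=0$ by a shift of contour.

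In case (b), take $A=\{|y|\le C_2m^{1/\beta}\}$ and $\sigma=c\,m^{1/\beta-1/2}$, so that $|w|\le\sqrt2cC_1m^{1/\beta}$. Given $C_2$, we can choose $c$ so small that $|(y-w)^\beta-y^\beta|$ is at most $\gamma_0\rho^2$ on $A$ and at most $y^\beta/2$ off $A$. Since $\int_\R q(y-w)\,dy=1$, we have $\tau\le Ce^{-C_2^\beta m/2}$. For large $C_2$ this gives $\tau e^{\rho^2}\le\eps^2$.

\emph{Converses.} Take a kernel with error at most $2\eps$. In case (a), let $\widehat q$ be the characteristic function of $q$ and put $\chi(x)=\E[e^{i\lambda Y}\mid X=x]$. Then
$$
|\widehat q(\lambda)-e^{-i\lambda\theta}\E\chi(\theta+\sigma Z)|\le4\eps.
$$
The average of $e^{-i\lambda\theta}\E\chi(\theta+\sigma Z)$ over $|\theta|\le L$ equals $e^{-\sigma^2\lambda^2/2}$ times the average of $e^{-i\lambda x}\chi(x)$ over $|x|\le L$, up to an error $O(\sigma/L)$. Hence $|\widehat q(\lambda)|\le e^{-\sigma^2\lambda^2/2}+4\eps$. Logistic and Student characteristic functions satisfy $\widehat q(\lambda)\ge e^{-a\lambda}$ for some $a>0$ and all large $\lambda$. Taking $\lambda=m/(2a)$ gives $\sigma^2\le C/m$.

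In case (b), define $t$ by $(3t)^\beta=m/2$, and let $G(\theta)=\P_\theta(Y\ge2t)$. The Cauchy--Schwarz inequality, applied to the Gaussian densities, gives
$$
G(0)^2\le e^{t^2/\sigma^2}G(t)G(-t).
$$
The three target probabilities are much larger than $\eps$, so $\log G(jt)=-(1+o(1))(2-j)^\beta t^\beta$ for $j=-1,0,1$. Therefore $t^2/\sigma^2\ge(3^\beta+1-2^{\beta+1}-o(1))t^\beta$. The constant $3^\beta+1-2^{\beta+1}$ is positive by strict convexity, so $\sigma^{-2}\ge c\,m^{1-2/\beta}$.
\end{proof}

\subsection{High-dimensional reductions}

Return to a general target. Let $\delta_d(\sigma)$ be the deficiency for turning $N(\theta,\sigma^2I_d)$ into $Q_{\theta_1}\otimes\dots\otimes Q_{\theta_d}$, uniformly over $\theta\in\Theta^d$. The kernel may use all coordinates jointly. This freedom does not circumvent our lower bounds.

\begin{lemma}
\label{lem:product}
$1-3\exp(-2d\,\delta(\sigma)^2/9)\le\delta_d(\sigma)\le d\,\delta(\sigma)$.
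\end{lemma}

The proof is in Section \ref{sec:proofs}. By the lemma, $\delta_d\le1/2$ requires $\delta\le3/\sqrt d$ and follows from $\delta\le1/(2d)$. Both thresholds have $\log(1/\eps)\asymp\log d$, which gives the following.

\begin{corollary}
Consider arbitrary reductions in dimension $d\to\infty$ with error at most $1/2$.
\begin{itemize}
\item[(a)] In the setting of Section \ref{sec:link}, an output variance polylogarithmic in $d$ is achievable if and only if $f$ is a polynomial. For degree $k\ge2$, the optimal variance has order $(\log d)^{k-1}/(\log\log d)^{k-2}$.
\item[(b)] For a location family, $\sigma^{-2}$ can be polylogarithmic in $d$ if and only if the conditions of Theorem \ref{thm:location} hold. In the two cases of Theorem \ref{thm:rates}, its optimal orders are $\log d$ and $(\log d)^{1-2/\beta}$.
\end{itemize}
\end{corollary}

\section{Discussion}
\label{sec:discussion}

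We have characterized the one-parameter families that a Gaussian observation can simulate at polylogarithmic cost, and found the optimal polynomial exponent for all the others. The lower bounds hold for every kernel, whatever its running time. Three questions are not settled here.
\begin{itemize}
\item The bounds are sharp up to constants in Theorems \ref{thm:poly} and \ref{thm:rates}. In full generality, Theorem \ref{thm:general} leaves logarithmic factors in $\sigma$, and Theorem \ref{thm:link} leaves a factor $\sqrt m$ and a constant in the radius.
\item The kernels are explicit, but we have not analyzed the cost of sampling from them.
\item The lower bounds require accuracy for every parameter in an interval, or in a product of intervals. A reduction that only has to work under a structured prior, such as a low-rank or discrete one, may do better.
\end{itemize}

\section{Proof of the lemmas}
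\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lem:positive}]
Put $T=\rho/8$ and $N=\lfloor T^2/100\rfloor$. Let $\mathrm{He}_j(x)=\E(x+iZ)^j$ be the Hermite polynomials, so that $e_j=\mathrm{He}_j/\sqrt{j!}$ is an orthonormal basis of $L^2(\phi)$. Let $V$ be the span of $e_0,\dots,e_N$. Mehler's formula gives $\sum_jt^je_j(x)^2=(1-t^2)^{-1/2}e^{tx^2/(1+t)}$. With $t=1/15$,
\begin{equation}
\label{eq:mehler}
\sum_{j\le N}e_j(x)^2\le2\cdot15^Ne^{x^2/16}\le2e^{0.03T^2+x^2/16}.
\end{equation}
Define $\Gamma:V\to V$ by letting $\Gamma u$ be the orthogonal projection of $u1_{[-T,T]}$ onto $V$. From \eqref{eq:mehler} and the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:gamma}
\|\mathrm{Id}-\Gamma\|_{\mathrm{op}}\le Ce^{-0.4T^2},
\qquad
\sup_{|x|\le T}|u(x)|\le2e^{0.05T^2}\|u\|_2\quad(u\in V).
\end{equation}
In particular, $\Gamma$ is invertible when $\rho_0$ is large.

Let $F(z)=\sum_ja_jz^j$ satisfy $|F|\le M$ on $D_\rho$, so that $|a_j|\le M\rho^{-j}$. Let $F_N$ be its Taylor polynomial of degree $N$. Define
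$$
H=\sum_{j\le N}a_j\mathrm{He}_j,
\qquad
h_F=a_0+1_{[-T,T]}\,\Gamma^{-1}(H-a_0).
$$
Then $\|H\|_2^2=\sum_{j\le N}a_j^2\,j!\le M^2\sum_j(N/\rho^2)^j\le2M^2$. Part (a) now follows from \eqref{eq:gamma}, and so do the bounds
\begin{equation}
\label{eq:hH}
\|h_F\|_2\le CM,\qquad\sup_{|x|\le T}|h_F(x)-H(x)|\le CMe^{-0.35T^2}.
\end{equation}

For part (b) take $M=e^{\gamma_0\rho^2}$. Since $N+1>\rho^2/6400$, we have $M\le2^{N+1}$, and $M^22^{-N}\to0$ as $\rho\to\infty$.

\emph{Bias.} The projection of $h_F$ onto $V$ is $H$. Also $\E h_F(\theta+Z)=\sum_j\langle h_F,e_j\rangle\theta^j/\sqrt{j!}$, so the terms with $j\le N$ sum to $F_N(\theta)$. For $|\theta|\le\rho/300$, using $j!\ge(j/e)^j$,
\begin{align*}
|\E h_F(\theta+Z)-F(\theta)|
&\le CM\Big(\sum_{j>N}\frac{\theta^{2j}}{j!}\Big)^{1/2}+2M\Big(\frac{|\theta|}\rho\Big)^{N+1}\\
&\le CM\Big(\frac{132|\theta|}\rho\Big)^{N+1}.
\end{align*}
This implies the stated bound.

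\emph{Positivity.} Outside $[-T,T]$ we have $h_F=F(0)>0$. Fix $|x|\le T$. Cauchy's estimates give $|\ell'|\le2\gamma_0\rho$ and $|\ell''|\le8\gamma_0$ on $D_{\rho/2}$. By the intermediate value theorem there is a real $x_*$ with $x_*-x=-\ell'(x_*)$ and $|x_*-x|\le2\gamma_0\rho$. In particular $|x_*|\le2T$. Write $H(x)=\E F_N(x+iZ)$ as an integral of $F_N(z)e^{(z-x)^2/2}$ along the line $\Re z=x$, and move the line to $\Re z=x_*$. This gives
\begin{equation}
\label{eq:saddle}
H(x)=e^{(x_*-x)^2/2}\ \E\big[F_N(x_*+iZ)\,e^{-i\ell'(x_*)Z}\big].
\end{equation}
For $|t|\le T$, the point $x_*+it$ lies in $D_{\rho/2}$. There $|F-F_N|\le M2^{-N}$, and by Taylor's theorem,
$$
\big|F(x_*+it)e^{-i\ell'(x_*)t}-F(x_*)\big|\le F(x_*)\big(e^{4\gamma_0t^2}-1\big).
$$
For $|t|>T$ we have $|x_*+it|\le3|t|$, so
$$
|F_N(x_*+it)|\le M(N+1)e^{3N|t|/\rho}\le M(N+1)e^{t^2/200}.
$$
The expectation in \eqref{eq:saddle} is real, and $F(x_*)\ge1/M$. For large $\rho_0$ it is therefore at least
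$$
\tfrac12F(x_*)-M2^{-N}-CM(N+1)e^{-T^2/3}\ge\frac1{4M}.
$$
So $H(x)\ge1/(4M)$, and \eqref{eq:hH} gives $h_F(x)>0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:weights}]
The length of $I$ is at most $h$ and that of $\Theta$ is at least $2h$. So there is an interval $J$ of length $h$, with $I\subseteq J\subseteq\Theta$, that shares an endpoint $t_0$ with $I$. Let $t_0,\dots,t_{r-1}$ be the Chebyshev extreme points of $J$, which include both endpoints. Their Lagrange polynomials $L_j$ satisfy $\sum_j|L_j|\le1+\frac2\pi\log r\le r$ on $J$ \citep{trefethen}. Set
$$
w_j(x)=\E L_j(x+i\sqrt2\sigma Z).
$$
Then $\sum_jw_j=1$ and $\E w_j(U)=L_j(\theta)$.

We use Whitney's theorem with the constant of \cite{sendov}: if all $r$th differences of a continuous function within $J$ are at most $\omega$ in absolute value, then the function is uniformly within $6\omega$ of a polynomial of degree less than $r$. Its interpolation error is then at most $6(1+r)\omega\le12r\omega$. Apply this to $\theta\mapsto\int\psi\,dQ_\theta$ and take the supremum over $|\psi|\le1$. This proves the first claim.

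For any choice of signs, the polynomial $p=\sum_{j\ge1}\pm L_j$ vanishes at $t_0$ and is bounded by $r$ on $J$. Markov's inequality for polynomials gives $|p^{(k)}(t_0)|\le r(2r^2/h)^k$. Hence, for complex $z$,
$$
|p(z)|\le r\big(e^{2r^2|z-t_0|/h}-1\big)\le e^{2r^3|z-t_0|/h}-1.
$$
We have $|U-t_0|\le3T\sigma+\sqrt2\sigma|Z'|$ and $r^3\sigma/h\le c/T$. Choosing the signs of the $w_j(U)$, we obtain
$$
v\le e^{6c+3c|Z'|/T}\ \E e^{3c|Z|}-1.
$$
Both claims about $v$ follow when $c$ is small.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:circles}]
The function $w\mapsto F((w+1/w)/2)$ is holomorphic on the annulus $1\le|w|\le R$. It is bounded by $a$ on the inner circle and by $M$ on the outer circle. Every $z$ equals $(w+1/w)/2$ for some $w$ with $1\le|w|\le2|z|+1$. Apply Hadamard's three circles theorem.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:product}]
The upper bound comes from applying one kernel to each coordinate.

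For the lower bound, fix $0<a<\delta(\sigma)$. The source is dominated and the target space is standard Borel, so the randomization criterion applies \citep{lecam,torgersen}. It provides a finitely supported prior on $\Theta$, a finite set of actions and a gain function $u$ with values in $[0,1]$, whose Bayes gains $v_Q$ in the target and $v_P$ in the source satisfy $v_Q\ge v_P+a$. Let $\pi$ be a Bayes rule for the target. Draw $\theta_1,\dots,\theta_d$ independently from the prior, and let
$$
W=\frac1d\sum_{j=1}^du(\theta_j,\pi(Y_j)).
$$
If $Y$ has the target law given $\theta$, Hoeffding's inequality gives $\P(W\le v_P+2a/3)\le e^{-2da^2/9}$.

Suppose instead that $Y$ is produced from $X$ by a kernel. Given $(X,Y)$, the $\theta_j$ are independent, and the law of $\theta_j$ depends only on $X_j$. Hence $\E[W\mid X,Y]$ is at most the average of the variables $\max_b\E[u(\theta_j,b)\mid X_j]$, where $b$ ranges over actions. These variables are independent, lie in $[0,1]$ and have mean $v_P$. Two applications of Hoeffding's inequality give $\P(W>v_P+2a/3)\le2e^{-2da^2/9}$.

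The two joint laws of $(\theta,Y)$ are thus at distance at least $1-3e^{-2da^2/9}$, and this distance is at most the worst-case error of the kernel. Let $a\uparrow\delta(\sigma)$.
\end{proof}

\end{document}
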